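\documentclass[11pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[title]{appendix}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newenvironment{proof}{\noindent\textsc{Proof.}}{\hfill$\Box$\medskip}
\newenvironment{proofof}[1]{\noindent\textsc{Proof of #1.}}{\hfill$\Box$\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cone}{\mathcal C}
\newcommand{\Rel}{\mathcal R}
\newcommand{\Sol}{\mathcal S}
\newcommand{\Wk}{\mathcal W}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\eps}{\varepsilon}
\newcommand{\fhi}{\varphi}
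\newcommand{\norm}[1]{\left\|#1\right\|_\infty}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\title{Attainable traffic flows for fleets of autonomous vehicles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Autonomous vehicles (AVs) can regulate traffic by acting as moving bottlenecks. For the PDE-ODE model of this action, we determine all the flows that large fleets can produce: they are those lying between two explicit Hamilton--Jacobi evolutions. With $n$ evenly distributed AVs, every such flow that stays away from vacuum and jam is tracked with error $O(n^{-1}\log n)$, which is optimal up to the logarithm. We deduce a necessary and sufficient condition for a density to be reachable at a given time, and the large-fleet limit of optimal control problems. On a ring road, a single AV makes the traffic exactly uniform in finite time if the mean density does not exceed an explicit threshold, and above that threshold no fleet can.
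\end{abstract}

\textit{Key Words:} Conservation laws; PDE-ODE system; moving bottlenecks; autonomous vehicles; controllability; Hamilton--Jacobi equations.

\textit{AMS Subject Classifications:} 35L65, 90B20, 93B03, 49L25.

\section{Introduction}

A few autonomous vehicles (briefly AVs) can change the behavior of all the traffic around them. This was observed experimentally on a ring road \cite{Stern}, and it has been analyzed for linearized car-following models \cite{ZWL}. Such microscopic descriptions are hard to use when there are many cars, and Garavello, Goatin, Liard and Piccoli \cite{GGLP} pointed out that a macroscopic control theory was lacking.

As a basis for that theory they proposed a multiscale model, which builds on \cite{DMG,LLG}. The bulk traffic obeys the Lighthill--Whitham--Richards (briefly LWR) equation \cite{LW,Ri}, with density $\rho$ and flux $f(\rho)$. Each AV solves an ODE controlled by its desired speed, and it reduces the capacity of the road at its position by a factor $\alpha$. The result of \cite{GGLP} is the existence of solutions for controls of bounded variation and AVs that do not meet. Stability for a constant desired speed is studied in \cite{LP}, Riemann problems with interacting AVs in \cite{GDDF}, and bottlenecks with prescribed trajectories in \cite{Sylla}. On the control side, optimal strategies for one AV exist in a class of controls of bounded variation \cite{LSD}, and predictive control has been tested numerically \cite{Daini,PGF}. The simulations of \cite{Block} suggest that, as the fleet grows, it can imitate a control distributed along the road.

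Here we address the first question of a control theory: \emph{which traffic flows can the AVs produce?} To our knowledge, no characterization was available. The answer is expressed through the cumulative count of cars $N$, defined by $\px N=-\rho$ and $\pt N=f(\rho)$, and an explicit concave flux $g\le f$, given in \eqref{eq:g}. Our main result, Theorem~\ref{thm:main}, states that the uniform limits of controlled flows are exactly the solutions to
\begin{equation}\label{eq:intro}
\pt N\le f(-\px N)\ \text{ a.e.},\qquad \pt N\ge g(-\px N)\ \text{ in the viscosity sense}.
\end{equation}
Every fleet satisfies \eqref{eq:intro}. Conversely, every solution to \eqref{eq:intro} can be tracked by every fleet that is spread finely enough among the cars. The initial density is only assumed measurable, and the initial positions of the AVs are given, not chosen. We also identify the strong limits of controlled densities; for functions of bounded variation this gives an explicit list of the non-entropic shocks that a fleet can sustain. Theorem~\ref{thm:rate} says how many AVs are needed. For targets away from vacuum and jam, $n$ evenly spread AVs achieve the error $O(n^{-1}\log n)$. No fleet does better than $c/n$, unless the target is itself a weak solution to the LWR equation.

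From these results we obtain the large-fleet limit of optimal control problems (Corollary~\ref{cor:opt}) and a criterion for a density to be reachable at a given time (Theorem~\ref{thm:reach}). We also find the sharp range of mean densities for which one AV can remove all the waves from a ring road in finite time (Theorem~\ref{thm:one}).

The description of bottlenecks as shortcuts in a variational problem is due to Daganzo \cite{Dag}. It was used to control a fixed junction in \cite{CaSo}, and it makes \eqref{eq:intro} plausible, by analogy with the approximation of Finsler metrics in \cite{BBF}. The difficulty is that AVs cannot be placed where shortcuts are wanted. They cannot reverse or pass the traffic ahead, and they may disturb the flow while travelling to their next task. We therefore work in the plane (position, car label), with the passage time as unknown; this is one of the three representations of traffic in \cite{LL}. In that plane the restrictions on an AV only say that its path is monotone, and every monotone polygon defines a feedback that determines the flow. We then build a network of polygons adapted to the target. Pruning it with the heavy path decomposition of \cite{ST} brings it down to a size that the given fleet can cover.

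We work on a ring road, which includes the case of compactly supported data on the line. The controls we construct are measurable and come from a feedback. We do not claim that they have bounded variation, and we do not use uniqueness for the open-loop problem. Whether the logarithm in the rate can be removed is left open.

The paper is organized as follows. Section~\ref{se:model} presents the model and the solutions to \eqref{eq:intro}. Section~\ref{se:tracking} treats the tracking problem: Subsection~\ref{sse:itin} constructs the feedback, Subsection~\ref{sse:est} contains the main estimate, and Subsection~\ref{sse:main} states and proves the main theorems. Section~\ref{se:contr} is devoted to controllability. Appendix~\ref{app} collects three technical lemmas.

\section{Description of the control model}\label{se:model}

Consider the ring road $\T=\R/\Lambda\Z$. Functions on $\T$ are identified with periodic functions on $\R$, and an AV at $y$ is present at all the points of $y+\Lambda\Z$. The flux $f(\rho)=\rho v(\rho)$ satisfies
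\begin{enumerate}[label=\textbf{(F)}]
\item $f\in C^2([0,R])$, \ $f(0)=f(R)=0$, \ $f''\le-\beta<0$.
\end{enumerate}
Thus $v$ is strictly decreasing. We set $V=v(0)=f'(0)$ and $W=-f'(R)$. Given $\alpha\in\,]0,1[$ and controls $u_i:[0,T]\to[0,V]$, the model of \cite{GGLP} with $n$ AVs reads
\begin{subequations}\label{eq:model}
\begin{align}
&\pt\rho+\px f(\rho)=0,\label{eq:LWR}\\
&\dot y_i(t)=\min\{u_i(t),\,v(\rho(t,y_i(t)_+))\}, &&i=1,\dots,n,\label{eq:ode}\\
&f(\rho(t,y_i(t)_\pm))-\dot y_i(t)\,\rho(t,y_i(t)_\pm)\le F_\alpha(\dot y_i(t)), &&i=1,\dots,n,\label{eq:constr}\\
&\rho(0,\cdot)=\rho_0,\qquad y_i(0)=y_i^0, &&i=1,\dots,n.
\end{align}
\end{subequations}
The subscripts $\pm$ denote traces in $x$, and
\[
f_\alpha(r)=\alpha f(r/\alpha),\qquad F_\alpha(u)=\max_{r\in[0,\alpha R]}\big(f_\alpha(r)-ur\big).
\]
The function $F_\alpha$ is continuous and strictly decreasing on $[0,V]$, with $F_\alpha(V)=0$. AVs may meet, in which case they impose the same constraint. We fix $\rho_0\in L^\infty(\T;[0,R])$, with mass $M$ and mean $\bar\rho=M/\Lambda$, and we exclude the trivial cases $\bar\rho=0$ and $\bar\rho=R$.

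For $u\in[0,V]$, the line
\[
\fhi_u(r)=F_\alpha(u)+ur
\]
is tangent to $f_\alpha$ at a point $\tilde\rho_u$, and it meets $f$ at two points $\check\rho_u\le\hat\rho_u$. The map $u\mapsto\hat\rho_u$ is continuous and decreasing, $\hat\rho_V=0$, and $f'(\hat\rho_u)<u$ for $u<V$; see \cite[Lemma 2.1]{GGLP}. We define the concave function
\begin{equation}\label{eq:g}
g(r)=\min\Big\{f(r),\ \min_{u\in[0,V]}\fhi_u(r)\Big\}=
\begin{cases}
f_\alpha(r),&0\le r\le\tilde\rho_0,\\
F_\alpha(0),&\tilde\rho_0\le r\le\hat\rho_0,\\
f(r),&\hat\rho_0\le r\le R.
\end{cases}
\end{equation}
For instance, if $f(\rho)=\rho(1-\rho)$, then $\tilde\rho_0=\alpha/2$, $F_\alpha(0)=\alpha/4$ and $\hat\rho_0=(1+\sqrt{1-\alpha})/2$. For $b\in\{f,g\}$ and $a\in\R$ let
\[
L_b(a)=\max_{r\in[0,R]}\big(b(r)-ar\big).
\]
Then $L_g=F_\alpha=\alpha L_f$ on $[0,V]$. Moreover $L_f$ is of class $C^{1,1}$, with $L_f''\le1/\beta$.

A \emph{profile} is a Lipschitz function $w:\R\to\R$ with $-R\le w'\le0$ and $w(x+\Lambda)=w(x)-M$. We fix a profile $N_0$ with $N_0'=-\rho_0$, and we think of $N_0(x)$ as the label of the car initially at $x$. On profiles, consider the Lax--Hopf operators
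\[
S^b_tw(x)=\min_{a\in[-W,V]}\big\{w(x-ta)+tL_b(a)\big\}.
\]
We use the following classical facts; see \cite{CS,KR}.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $S^b$ is an order preserving semigroup. It commutes with translations, with the addition of constants and with infima, and it preserves bounds on $w'$. The minimum is unchanged if $a$ ranges over $\R$, and $w\le S^g_tw\le S^f_tw\le w+t\max f$.
\item\label{S2} $S^b_tw$ is the viscosity solution to $\pt N=b(-\px N)$ with datum $w$. The function $-\px S^f_tw$ is the Kru\v zkov solution to \eqref{eq:LWR}, and $\px^2S^f_tw\le1/(\beta t)$.
\item\label{S3} On an open set, a Lipschitz function with $\pt N=f(-\px N)$ a.e. is a viscosity solution if and only if $-\px N$ is a Kru\v zkov solution. In this case $N(t,x)=S^f_{t-s}N(s)(x)$ whenever the triangle of dependence of $(t,x)$, down to time $s$, lies in that set.
\end{enumerate}

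\begin{definition}\label{def:rel}
A \textbf{relaxed flow} is a function $N(t,x)$ such that each $N(t)=N(t,\cdot)$ is a profile and
\begin{equation}\label{eq:sand}
S^g_{t-s}N(s)\le N(t)\le S^f_{t-s}N(s)\qquad\text{for all }0\le s<t.
\end{equation}
Its density and flux are $\rho=-\px N$ and $q=\pt N$. We denote by $\Rel$ the set of relaxed flows on $[0,T]$ with $N(0)=N_0$.
\end{definition}

By \ref{S1}, relaxed flows are uniformly Lipschitz, and $\Rel$ is compact for the norm $\norm{\cdot}$ of $L^\infty([0,T]\times\R)$. An infimum of relaxed flows, if finite, is a relaxed flow. We extend a relaxed flow beyond time $T$ by setting $N(t)=S^f_{t-T}N(T)$. The next lemma shows that \eqref{eq:sand} is equivalent to \eqref{eq:intro}. As usual, $D^-N$ is the Fr\'echet subdifferential in $(t,x)$.

\begin{lemma}\label{le:visc}
Let $N$ be Lipschitz, and let each $N(t)$ be a profile. The following are equivalent.
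\begin{enumerate}[label=\textup{(\alph*)}]
\item $N$ is a relaxed flow.
\item $\pt N\le f(-\px N)$ a.e., and $q\ge g(r)$ whenever $t>0$ and $(q,-r)\in D^-N(t,x)$.
\item The same as \textup{(b)}, with the second condition required only for a.e. $t$ and all $x$.
\end{enumerate}
If they hold, then for every $(t,x)$ there is a Lipschitz curve $\gamma$ with $\gamma(t)=x$ and
\begin{equation}\label{eq:back}
N(s,\gamma(s))+\int_s^tL_g(\dot\gamma)\le N(t,x)\qquad\text{for all }s\in[0,t].
\end{equation}
\end{lemma}

\begin{proof}
Assume (a). Applying the first inequality in \eqref{eq:sand} backward along a partition of $[0,t]$, we get a polygon with slopes in $[-W,V]$ that satisfies \eqref{eq:back} at the nodes. We refine the partition and obtain $\gamma$ by Ascoli's theorem and the convexity of $L_g$. Let $a(s)=(x-\gamma(s))/(t-s)$. If $(q,-r)\in D^-N(t,x)$, then \eqref{eq:back} and Jensen's inequality give, as $s\to t$,
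\begin{equation}\label{eq:lim}
q-ra(s)+o(1)\ge L_g(a(s))\ge g(r)-ra(s).
\end{equation}
So $q\ge g(r)$. At a point of differentiability, the second inequality in \eqref{eq:sand} gives $q\le\min_a(L_f(a)+a\rho)=f(\rho)$. This proves (b), which implies (c).

Assume (c). We have $\pt N+a\px N\le L_f(a)$ a.e. for every $a$, and integration along lines gives the second inequality in \eqref{eq:sand}. For the first one, let $w$ be a mollification of $(t,x)\mapsto S^g_{t-s}N(s)(x)$. Since $g$ is concave, $\pt w\le g(-\px w)$. The function $m(t)=\min_x(N-w)(t,x)$ is Lipschitz. If it is differentiable at $t$ and $x$ is a minimizer, then $(\pt w+m'(t),\px w)\in D^-N(t,x)$. Hence $m'\ge0$ a.e., and we conclude by removing the mollification.
\end{proof}

Densities above $\hat\rho_0$ can only come from the initial datum.

\begin{lemma}\label{le:rigid}
Let $N$ be a relaxed flow, differentiable at $(t,x)$ with $t>0$ and $\hat\rho_0<\rho(t,x)<R$. Then, with $a=f'(\rho(t,x))$,
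\[
N(t,x)=N(0,x-ta)+tL_f(a)=S^f_tN(0)(x).
\]
\end{lemma}

\begin{proof}
Let $\gamma$ and $a(s)$ be as in the previous proof, and write $\rho=\rho(t,x)$. Since $q\le f(\rho)=g(\rho)$, by \eqref{eq:lim} every limit point of $a(s)$ as $s\to t$ is a supergradient of $g$ at $\rho$. Hence $a(s)\to a$. Moreover
\[
(t-s)L_g(a(s))\le\int_s^tL_g(\dot\gamma)\le N(t,x)-N(s,\gamma(s))\le(t-s)L_f(a(s)).
\]
On the open interval $I=\,]-W,f'(\hat\rho_0)[$, which contains $a$, the function $L_g$ equals $L_f$ and is strictly convex. So if $a(s)\in I$, equality holds throughout, $\dot\gamma$ is constant on $[s,t]$, and $a(s)=a$. The set of such $s$ is therefore nonempty, open and closed in $[0,t[$, and it contains $0$. This gives the first identity, and the second follows from \eqref{eq:sand}.
\end{proof}

\section{The tracking problem}\label{se:tracking}

\begin{definition}\label{def:sol}
The functions $\rho,y_1,\dots,y_n$ provide a solution to \eqref{eq:model}, with measurable controls $u_1,\dots,u_n$, if the following conditions hold.
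\begin{enumerate}
\item $\rho\in C^0([0,T];L^1(\T;[0,R]))$, $\rho(0)=\rho_0$, and $\rho(t)$ has finite total variation for $t>0$.
\item Each $y_i$ is Lipschitz, $y_i(0)=y_i^0$, and \eqref{eq:ode} holds for a.e. $t$.
\item $\rho$ is a weak solution to \eqref{eq:LWR}, and a Kru\v zkov solution outside the AV trajectories.
\item For a.e. $t$ the constraint \eqref{eq:constr} holds, with equality if $\rho(t,y_i(t)_-)>\rho(t,y_i(t)_+)$.
\end{enumerate}
The \textbf{count} of the solution is the function $N$ with $\px N=-\rho$, $\pt N=f(\rho)$ and $N(0)=N_0$.
\end{definition}

\begin{remark}{\rm
For one AV, conditions 3 and 4 are the trace form of the entropy condition in \cite[Definition 3.1]{GGLP}; see the remark following that definition, and \cite{AGS}. A problem on $\R$ with cars and AVs initially in an interval of length $\ell$ is the same as the problem on a ring of length $\Lambda>\ell+VT$.
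}\end{remark}

A \emph{fleet} is a list of initial positions $y^0=(y_1^0,\dots,y_n^0)$. Its \emph{mesh} $h$ is the largest gap in the set of labels $\{N_0(y_i^0)\}_i+M\Z$, that is, the largest mass of cars between consecutive AVs. Thus $M/n\le h\le M$, and $h=M/n$ for an evenly spread fleet. We denote by $\Sol(y^0)$ the set of the counts of all solutions, for all controls.

If $\pt N=f(\rho)$ a.e. and $\rho(t)$ has finite variation, then along every Lipschitz curve
\begin{equation}\label{eq:RH}
\frac{d}{dt}N(t,y(t))=f(\rho_\pm)-\dot y(t)\rho_\pm\quad\text{for a.e. }t,\qquad\text{where }\rho_\pm=\rho(t,y(t)_\pm).
\end{equation}
Indeed, the chain rule holds along $y+\xi$ for a.e. $\xi$, and we let $\xi\to0^\pm$.

\begin{lemma}\label{le:nec}
For every fleet, $\Sol(y^0)\subset\Rel$.
\end{lemma}

\begin{proof}
We check Lemma~\ref{le:visc}(c) at a time $t$ at which \eqref{eq:RH} and condition 4 hold for every AV. Let $(q,-r)\in D^-N(t,x)$. If there is no AV at $x$, then $q\ge f(r)$ by \ref{S3}. If $x=y_i(t)$, then $\rho_+\le r\le\rho_-$ and $q-r\dot y_i=f(\rho_\pm)-\dot y_i\rho_\pm$. So either $\rho_-=\rho_+$ and $q=f(r)$, or the constraint is an equality and $q=\fhi_{\dot y_i}(r)$. In all cases $q\ge g(r)$.
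\end{proof}

\subsection{Steering along itineraries}\label{sse:itin}

We work in the plane of points $P=(x,z)$, where $x$ is a position and $z$ is a car label. All objects are periodic with period $\Pi=(\Lambda,-M)$. Define
\[
\cone=\{(\xi,\zeta):\ \zeta\ge0,\ \zeta+R\xi\ge0\},\qquad
\tau_b(\xi,\zeta)=\inf_{0<r<R}\frac{\zeta+r\xi}{b(r)}\quad\text{on }\cone,\quad b\in\{f,g\}.
\]
The functions $\tau_b$ are upper semicontinuous, positively homogeneous and superadditive, and $c|Z|\le\tau_f(Z)\le\tau_g(Z)\le C|Z|$ with $c>0$. For $t>0$ and $Z=(\xi,\zeta)$,
\begin{equation}\label{eq:dual}
Z\in\cone\ \text{ and }\ \tau_b(Z)\ge t\qquad\Longleftrightarrow\qquad\zeta\ge tL_b(\xi/t).
\end{equation}
An AV with speed $u$ that saturates \eqref{eq:constr} moves in this plane with velocity
\[
d(u)=(u,F_\alpha(u)).
\]
We have $\tau_g(d(u))=1$ for $u\in[0,V]$. Moreover $\tau_f(d(u))<1$ for $u<V$, while $\tau_f(d(V))=1$. Every vector of the first quadrant is a nonnegative multiple of some $d(u)$.

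\begin{definition}
An \textbf{itinerary} for the $i$-th AV is a polygon $\Gamma_i:[0,\infty[\,\to\R^2$ with finitely many sides, such that $\Gamma_i(0)=(y_i^0,N_0(y_i^0))$, on each side $\Gamma_i'=d(u)$ for some $u\in[0,V]$, and the last side is horizontal. The closed non-horizontal sides of $\Gamma_1,\dots,\Gamma_n$, and their translates by $\Z\Pi$, are called \textbf{edges}. A solution with count $N$ \textbf{follows} $\Gamma=(\Gamma_1,\dots,\Gamma_n)$ if $(y_i(t),N(t,y_i(t)))\in\Gamma_i$ for all $t$ and $i$.
\end{definition}

Following an itinerary is a feedback law, which uses only the distance travelled by the AV and the number of cars that have passed it. On a side with direction $d(u)$, the AV lets $F_\alpha(u)/u$ cars pass per unit distance. On a horizontal side it moves with the traffic, and on a vertical side it stands still.

Let $E_0=\{z\ge N_0(x)\}$, and note that $E_0+\cone\subset E_0$. A \emph{chain} is a polygon $P_0,\dots,P_k$ with $P_0\in E_0$ and $P_j-P_{j-1}\in\cone$. Each link $[P_{j-1},P_j]$ is either \emph{free}, with weight $\tau_f(P_j-P_{j-1})$, or \emph{slow}, with weight $\tau_g(P_j-P_{j-1})$. A slow link must be contained in an edge. The weight of a chain is the sum of the weights of its links, and it does not change when links are subdivided. For $P\in E_0$, let $\theta(P)$ be the supremum of the weights of the chains ending at $P$, and set
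\begin{equation}\label{eq:NG}
E_t=\{P\in E_0:\ \theta(P)\ge t\},\qquad N^\Gamma(t,x)=\inf\{z:\ (x,z)\in E_t\}.
\end{equation}

\begin{prop}\label{prop:itin}
For every family of itineraries $\Gamma$ there is a solution to \eqref{eq:model} that follows $\Gamma$. Every such solution has the count $N^\Gamma$.
\end{prop}

\begin{proof}
We write $N=N^\Gamma$.

\step{1: the function $N$}
The part of a chain between two points $Q$ and $Q'$ weighs at most $\tau_g(Q'-Q)$. So, if $Q$ and $Q'$ lie on the same edge, this part can be replaced by one slow link. Likewise, consecutive free links can be merged. The chains ending at $P$ lie in $E_0\cap(P-\cone)$. This set is compact because $0<\bar\rho<R$, and it meets finitely many edges. Hence a bounded number of links is enough, the supremum is attained, and $\theta$ is upper semicontinuous. Moreover
\begin{equation}\label{eq:super}
\theta(P+Z)\ge\theta(P)+\tau_f(Z)\qquad\text{for }P\in E_0,\ Z\in\cone.
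\end{equation}
So $E_t$ is closed and $E_t+\cone\subset E_t$, which means that $E_t$ is the epigraph of the profile $N(t)$. By \eqref{eq:dual} and \eqref{eq:super},
\[
N(s)\le N(t)\le S^f_{t-s}N(s)\qquad\text{for }s<t.
\]
Thus $N$ is Lipschitz, $N(0)=N_0$, and $N$ is a viscosity subsolution to $\pt N=f(-\px N)$.

\step{2: the AVs}
Along an itinerary, $\theta(\Gamma_i(\sigma'))\ge\theta(\Gamma_i(\sigma))+\sigma'-\sigma$ for $\sigma'>\sigma$. Hence
\[
\sigma_i(t)=\min\{\sigma\ge0:\ \Gamma_i(\sigma)\in E_t\}
\]
is nondecreasing and $1$-Lipschitz, with $\sigma_i(0)=0$. The point $\Gamma_i(\sigma_i(t))$ lies on $\partial E_t$, so we can write it as $(y_i(t),N(t,y_i(t)))$. For a.e. $t$ its velocity is $\lambda d(u)$, for some $\lambda\in[0,1]$ and $u\in[0,V]$. Since $F_\alpha$ is decreasing,
\begin{equation}\label{eq:adm}
0\le\dot y_i\le V,\qquad 0\le\frac{d}{dt}N(t,y_i(t))=\lambda F_\alpha(u)\le F_\alpha(\lambda u)=F_\alpha(\dot y_i).
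\end{equation}

\step{3: the last link}
Fix $t>0$ and $P=(x,N(t,x))$. Take an optimal chain ending at $P$ with the least number of links. Let $[Q,P]$ be its last link, $\ell>0$ the weight of this link, and $D=(P-Q)/\ell$. For small $\sigma>0$,
\begin{equation}\label{eq:last}
P-\sigma D\in E_{t-\sigma}.
\end{equation}

Suppose that the last link is slow. Up to a period, it lies on some $\Gamma_i$, with $D=d(u)$ and $u<V$. The points of $\Gamma_i$ before $P$ lie strictly below the graph of $N(t)$, so $P=\Gamma_i(\sigma_i(t))$. By \eqref{eq:last}, $\sigma_i(t-\sigma)=\sigma_i(t)-\sigma$ for small $\sigma>0$. Thus there is an AV at $x$, and its left velocity is $d(u)$.

Suppose that the last link is free, and write $D=(a,\zeta)$. By \eqref{eq:dual} and \eqref{eq:last}, we have $N(t-\sigma,x-\sigma a)\le N(t,x)-\sigma L_f(a)$. As in \eqref{eq:lim}, this gives $q\ge f(r)$ for all $(q,-r)\in D^-N(t,x)$. We claim moreover that, near $x$, the profile $N(t)$ is touched from above at $x$ by a $C^{1,1}$ function whose second derivative is at most a constant $K_t$ independent of $x$. If there is a previous link, it is slow by minimality. So there are three cases.
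\begin{enumerate}
\item The chain has one link. Then $N(t,x)\ge N_0(x_Q)+tL_f((x-x_Q)/t)$ by \eqref{eq:dual}. The right-hand side, as a function of $x$, lies above $S^f_tN_0\ge N(t)$, so it is the required function.
\item $Q$ is an endpoint of an edge. Let $s=t-\theta(Q)$, which takes finitely many values by periodicity. If $s>0$, the function $z_Q+sL_f((\cdot-x_Q)/s)$ lies above $N(t)$ by \eqref{eq:super}. It equals $N(t)$ at $x$, because $\ell=\theta(P)-\theta(Q)\ge s$. If $s\le0$, then $Q+\cone\subset E_t$. In this case $P\neq Q$ lies on the boundary of $Q+\cone$, which near $P$ is the graph of an affine function.
\item The previous link ends at an interior point $Q$ of its edge, whose direction is $d(u)$. For small $|\sigma|$, move $Q$ to $Q+\sigma d(u)$ and replace the last link by the vector $(\ell-\sigma)D$. The weight is unchanged, so $P+\sigma(d(u)-D)\in E_t$. Here $d(u)\ne D$, because $\tau_f(d(u))<1=\tau_f(D)$. Thus $E_t$ contains a segment with midpoint $P$. The segment is not vertical, since $P$ is the lowest point of $E_t$ on its vertical line. So it is the graph of an affine function touching $N(t)$ from above.
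\end{enumerate}

\step{4: existence}
Outside the AV trajectories the last link is free, so $N$ is a viscosity solution there. By \ref{S3}, $\rho=-\px N$ satisfies condition 3 of Definition~\ref{def:sol}, and it is continuous in time with values in $L^1$. By the claim of Step 3, $N(t,x)-K_tx^2/2$ is concave between consecutive AVs. Hence $\rho(t)$ has finite variation.

From \eqref{eq:RH} and \eqref{eq:adm} we get \eqref{eq:constr}, and also $\rho_+(v(\rho_+)-\dot y_i)\ge0$. Since $\dot y_i\le V=v(0)$, we have $\dot y_i\le v(\rho_+)$ in all cases. So \eqref{eq:ode} holds with $u_i=\dot y_i$.

Finally, if $\rho_->\rho_+$ at $y_i(t)$, then $N(t)$ has a convex corner there, and it cannot be touched from above by a $C^1$ function. So the last link is slow, and some AV at this position has left velocity $d(u)$. For a.e. $t$, AVs at the same position have the same velocity. By \eqref{eq:RH}, the constraint is then an equality.

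\step{5: uniqueness}
Let $N'$ be the count of a solution following $\Gamma$, and let $E'_t$ be the epigraph of $N'(t)$. By Lemma~\ref{le:nec}, $N'$ is a relaxed flow. The $i$-th AV is at $\Gamma_i(\sigma'_i(t))$, with velocity $\lambda d(u)$ and $\lambda\ge0$. From $\lambda u\le V$ and $\lambda F_\alpha(u)\le F_\alpha(\lambda u)$ we get $\lambda\le1$.

We first show that $E_t\subset E'_t$. Every point of $E_t$ is the end of a chain of weight exactly $t$, since we may discard the beginning of a heavier chain. So it is enough to check that a link of weight $\ell$ starting in $E'_s$ ends in $E'_{s+\ell}$. For a free link this follows from \eqref{eq:sand} and \eqref{eq:dual}. For a slow link starting at $\Gamma_i(\sigma)\in E'_s$, the later points of $\Gamma_i$ lie strictly above the graph of $N'(s)$. So $\sigma'_i(s)\le\sigma$ and $\sigma'_i(s+\ell)\le\sigma+\ell$, and therefore $\Gamma_i(\sigma+\ell)\in E'_{s+\ell}$.

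For the converse, write $(s,Q)\preceq(t,P)$ if $0\le s\le t$, $Q\in E'_s$, $P-Q\in\cone$ and $\tau_g(P-Q)\ge t-s$. This relation is transitive. Fix $\eps>0$ and $P\in\partial E'_t$. We build a chain backward from $P$ by repeating three moves until time $0$ is reached.
\begin{enumerate}
\item Follow a backward characteristic of $N'$ until it meets an AV or time $0$, at $(t_1,P_1)$. This gives a free link of weight at least $t-t_1$.
\item If $t_1>0$, the point $P_1$ lies on a side $e$ of an itinerary, up to a period. Choose $(s,Q)\preceq(t_1,P_1)$ with $Q\in e$ and $s$ minimal. The link $[Q,P_1]$ has weight at least $t_1-s$. It is slow, or free if $e$ is horizontal.
\item If $s>0$, let $s'=\max\{s-\eps,0\}$. The first inequality in \eqref{eq:sand} gives $Q'\in\partial E'_{s'}$ with $(s',Q')\preceq(s,Q)$. Add the free link $[Q',Q]$ and restart from $(s',Q')$.
\end{enumerate}
By the minimality of $s$, the side $e$ is never used again. So the number of rounds is bounded independently of $\eps$, and $\theta(P)\ge t-C\eps$. Letting $\eps\to0$ we get $E'_t\subset E_t$.
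\end{proof}

If all the itineraries are horizontal, there are no edges and $N^\Gamma(t)=S^f_tN_0$. So the AVs can be switched off at any time.

\subsection{Tracking estimates}\label{sse:est}

We first track semiconcave targets. It is essential that the constant does not depend on the semiconcavity.

\begin{prop}\label{prop:est}
Let $N^*$ be a relaxed flow on $[0,\infty[$ with $N^*(0)=N_0$, semiconcave in $(t,x)$, whose density satisfies $0<\eta\le\rho\le R-\eta$. Then every fleet of mesh $h$ has itineraries $\Gamma$ such that
\[
\norm{N^\Gamma-N^*}\le C_\eta\,h\log\frac{2M}{h},
\]
where $C_\eta$ depends only on $\eta,f,\alpha,\Lambda,M,T$.
\end{prop}

\begin{proof}
The flux of $N^*$ satisfies $q\ge g(\rho)\ge\min\{g(\eta),g(R-\eta)\}>0$. So the identity
\[
N^*(\Theta(x,z),x)=z
\]
defines a $\Pi$-periodic Lipschitz function $\Theta:E_0\to[0,\infty[$, with $\nabla\Theta=(\rho,1)/q$ a.e. Its Lipschitz constant is controlled by $\eta$. Set $u_*=v(\eta)<V$. For $P\in E_0$, $Z\in\cone$ and $\sigma\ge0$,
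\begin{equation}\label{eq:Theta}
\Theta(P+Z)\ge\Theta(P)+\tau_f(Z),\qquad\Theta(P+\sigma d(u_*))\ge\Theta(P)+\sigma.
\end{equation}
The first inequality follows from \eqref{eq:sand} and \eqref{eq:dual}. The second holds because $\fhi_{u_*}(\rho)\ge u_*\rho\ge f(\rho)\ge q$. It says that an AV can travel in the direction $d(u_*)$ without disturbing the target.

Let $\theta_0$ be the function $\theta$ in the absence of edges. Then $\theta_0\le\Theta$, and we set $\Omega=\{\theta_0<\Theta\}$. Call a polygon \emph{steep} if its velocities are of the form $d(u)$ with $0\le u\le u_*$. By Lemma~\ref{le:poly}, for all $P\in E_0$ and $\delta,\omega>0$ there is a steep polygon $\gamma:[0,\ell]\to E_0$ ending at $P$ such that
\begin{equation}\label{eq:cal}
\int_0^\ell\big|(\Theta\circ\gamma)'-1\big|\le\omega,
\end{equation}
the label increases along $\gamma$ by at most $\delta$, and either it increases by exactly $\delta$ or $\gamma(0)\notin\Omega$.

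\step{1: the cells}
To a label step $\delta$ we associate the time step $\kappa=\delta/(2RV)$. There is an integer $A\ge1$, independent of $\delta$, such that $\Theta$ increases by at most $A\kappa$ along any steep polygon in $E_0$ whose label increases by at most $\delta$. Indeed, such a polygon has length at most $\delta(1+V/F_\alpha(u_*))$.

We may assume $h\le M/(2A)$, since otherwise the estimate is trivial. Let $J=\lfloor M/(2Ah)\rfloor$ and $\delta=M/J$, so that $2Ah\le\delta\le4Ah$. The \emph{cells} are the sets
\[
I_{j,k}=\big\{(x,j\delta)\in E_0:\ k\kappa\le\Theta(x,j\delta)<(k+1)\kappa\big\},\qquad j\in\Z,\quad0\le k\le T/\kappa.
\]
By \eqref{eq:Theta}, $\Theta$ increases along horizontal lines at a rate of at least $1/V$. So each cell is a nonempty segment of length at most $V\kappa=\delta/(2R)$. We identify cells modulo $\Pi$, that is, we take $j$ modulo $J$. Their number is then $\nu\le C_\eta(M/h)^2$. We set $\omega=\kappa/\nu$.

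\step{2: the network}
By downward induction on $k$, we give each cell $c=I_{j,k}$ a point $P_c\in c$ and possibly a parent, whose second index is smaller. When $c$ is treated, all its descendants are already known. Let $|c|$ be their number, including $c$ itself.

If $c$ has no children, choose $P_c\in c$ arbitrarily. Otherwise choose a child $c_1$ with $|c_1|$ maximal, call it \emph{heavy}, and call the other children \emph{light}. Set $P_c=Q_{c_1}$, where $Q_{c_1}\in c$ is the point defined below when $c_1$ was treated.

If $k<2A$, the cell has no parent. If $k\ge2A$, let $\gamma_c:[0,\ell_c]\to E_0$ be a polygon as in \eqref{eq:cal} ending at $P_c$, and let $Q_c=\gamma_c(0)$. There are two cases.
\begin{enumerate}
\item $Q_c$ has label $(j-1)\delta$. The parent of $c$ is then the cell containing $Q_c$. Its second index is smaller than $k$, because $F_\alpha(0)\le RV$ gives
\[
\Theta(P_c)-\Theta(Q_c)\ge\ell_c-\omega\ge\frac{\delta}{F_\alpha(0)}-\omega\ge\kappa.
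\]
\item $Q_c$ has a larger label, so that $Q_c\notin\Omega$. Then $c$ has no parent, and we prolong $\gamma_c$ backward, with direction $d(u_*)$, down to the label $(j-1)\delta$.
\end{enumerate}
We call the resulting steep polygon the \emph{task} of $c$. It goes from the label $(j-1)\delta$ to the label $j\delta$. By the choice of $A$, it stays in $E_0$, and
\begin{equation}\label{eq:task}
\Theta\ge(k-A)\kappa\ \text{ at its start},\qquad\Theta<(k+1)\kappa\ \text{ at its end}.
\end{equation}

\step{3: the itineraries}
For each $j$ modulo $J$, the interval $](j-2)\delta,(j-1)\delta]$ contains the initial labels of at least $2A$ AVs. Assign one of them to each existing cell $I_{j,k}$ with $2A\le k<4A$. This AV first moves with direction $d(u_*)$ up to the label $(j-1)\delta$, where $\Theta\le A\kappa$. It then runs through the tasks of the cells
\[
I_{j,k},\qquad I_{j+1,\,k+2A},\qquad I_{j+2,\,k+4A},\qquad\dots
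\]
as long as they exist, and finally it continues horizontally. By \eqref{eq:task}, each of these tasks starts at the label where the previous piece ends, and at a value of $\Theta$ that is not smaller. So the two pieces can be joined by a horizontal side directed to the right. The remaining AVs get horizontal itineraries. In this way every task is covered, and every edge either is a side of some $\gamma_c$ or has direction $d(u_*)$.

\step{4: the traffic is not delayed too much}
By \eqref{eq:Theta}, the weight of a free link, or of a slow link with direction $d(u_*)$, is at most the increment of $\Theta$ along it. For a slow link on $\gamma_c$, the excess is at most the corresponding part of the integral \eqref{eq:cal}. Since $\Theta$ is periodic and strictly increasing along a chain, a chain passes at most once through each point modulo $\Pi$. Therefore $\theta\le\Theta+\nu\omega=\Theta+\kappa$. It follows that $N^\Gamma(t+\kappa)\ge N^*(t)$, and so
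\begin{equation}\label{eq:low}
N^\Gamma\ge N^*-\kappa\max f.
\end{equation}

\step{5: the traffic is delayed enough}
Let $e(c)=\Theta(P_c)-\theta(P_c)$. If $c$ has no parent, then $e(c)\le2A\kappa$. This is clear if $k<2A$. Otherwise $\theta(Q_c)\ge\theta_0(Q_c)=\Theta(Q_c)$, and following $\gamma_c$ by slow links gives $e(c)\le\omega$.

Now let $c$ have the parent $c'$. If $c$ is heavy, then $\gamma_c$ starts at $P_{c'}$, and in the same way
\[
e(c)\le e(c')+\omega.
\]
If $c$ is light, then $P_c-P_{c'}=(\xi,\delta)$ with $\xi\ge-\delta/(2R)$, because $Q_c$ and $P_{c'}$ lie in the same cell. So $P_c-P_{c'}\in\cone$, and $\theta(P_c)\ge\theta(P_{c'})$. Hence
\[
e(c)\le e(c')+(A+1)\kappa.
\]
For a light child we have $|c'|\ge2|c|$. Thus, on the way from any cell to its last ancestor, at most $\log_2\nu$ steps are light, and there are at most $\nu$ steps in all. We conclude that, for every cell,
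\[
e(c)\le\bar e:=(2A+1)\kappa+(A+1)\kappa\log_2\nu.
\]
Write $P_c=(x_c,z_c)$ and $t_c=\Theta(P_c)$. Then $N^\Gamma(\theta(P_c),x_c)\le z_c=N^*(t_c,x_c)$, and so
\[
N^\Gamma(t_c,x_c)\le N^*(t_c,x_c)+\bar e\max f.
\]
Every $(t,x)\in[0,T]\times\R$ lies within $C_\eta\delta$ of some $(t_c,x_c)$. Indeed, moving $x$ by at most $\delta/\eta$ brings $(x,N^*(t,x))$ into a cell. By Lipschitz continuity, $N^\Gamma\le N^*+C_\eta\bar e$ on $[0,T]\times\R$. Together with \eqref{eq:low}, this proves the estimate.
\end{proof}

\subsection{Characterization of the attainable flows}\label{sse:main}

Let $\Wk$ be the set of the densities of those $N\in\Rel$ for which $q=f(\rho)$ a.e. These are weak solutions to \eqref{eq:LWR}, in general not entropic. We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\rho_0\in L^\infty(\T;[0,R])$, with $0<\bar\rho<R$, and let $T>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
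\item There is a function $\mu$, with $\mu(h)\to0$ as $h\to0$, such that for every fleet $y^0$ of mesh $h$
\[
\Sol(y^0)\subset\Rel,\qquad\sup_{N\in\Rel}\ \inf_{N'\in\Sol(y^0)}\norm{N'-N}\le\mu(h).
\]
The approximations are obtained by following itineraries.
\item The set $\Wk$ is closed in $L^1(]0,T[\times\T)$ and contains the density of every solution to \eqref{eq:model}. Given $\rho\in\Wk$ and any sequence of fleets whose mesh tends to $0$, there are solutions whose densities converge to $\rho$ in $L^1$.
\item A weak solution $\rho\in BV(]0,T[\times\T;[0,R])$ to \eqref{eq:LWR} with datum $\rho_0$ belongs to $\Wk$ if and only if, at $\mathcal H^1$-a.e. jump point with $\rho_->\rho_+$,
\begin{equation}\label{eq:nest}
\check\rho_u\le\rho_+<\rho_-\le\hat\rho_u\qquad\text{for some }u\in[0,V].
\end{equation}
\end{enumerate}
\end{theorem}

Note that $u$ in \eqref{eq:nest} need not be the speed of the jump. For instance, a fleet can sustain non-entropic shocks that travel backward, although no AV does. The size of the fleet that is required is given by the next theorem.

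\begin{theorem}\label{thm:rate}
Let $N\in\Rel$, with density $\rho$ and flux $q$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $0<\eta\le\rho\le R-\eta$, then every fleet of mesh $h$ has itineraries such that
\[
\norm{N^\Gamma-N}\le C\,h\log\frac{2M}{h},
\]
where $C$ depends only on $\eta,f,\alpha,\Lambda,M,T$. For $n$ evenly spread AVs, the right-hand side is $CMn^{-1}\log(2n)$.
\item If $q<f(\rho)$ on a set of positive measure, there is $c>0$ such that $\norm{N'-N}\ge c/n$ for every $n\ge1$, every fleet $y^0$ of $n$ AVs and every $N'\in\Sol(y^0)$.
\end{enumerate}
\end{theorem}

\begin{proofof}{Theorem~\ref{thm:main}}
(i) The inclusion is Lemma~\ref{le:nec}. Let $N\in\Rel$ and let $\eta>0$ be small. Lemma~\ref{le:reg} gives a semiconcave relaxed flow $N^*$, with density in $[\eta,R-\eta]$, such that $N\le N^*\le N+2\eta\Lambda$.

Since $N^*(0)\ge N_0$, we can move each point $(y_i^0,N_0(y_i^0))$ horizontally to the right until it meets the graph of $N^*(0)$. This defines a fleet for the datum $N^*(0)$ with the same labels, hence with the same mesh. We apply Proposition~\ref{prop:est} to it, and we put the horizontal sides in front of the resulting itineraries. We obtain itineraries $\Gamma$ for the original fleet, with the same edges. By Lemma~\ref{le:stab}, changing the datum from $N^*(0)$ to $N_0$ changes the function \eqref{eq:NG} by at most $C\sqrt\eta$. Hence
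\[
\norm{N^\Gamma-N}\le C\sqrt\eta+C_\eta\,h\log\frac{2M}h,
\]
and $N^\Gamma\in\Sol(y^0)$ by Proposition~\ref{prop:itin}. We let $\mu(h)$ be the infimum of the right-hand side over $\eta$.

(ii) The first assertion follows from Lemma~\ref{le:nec} and the compactness of $\Rel$. Let $\rho\in\Wk$ have the count $N$. By (i) there are solutions with counts $N_k\to N$. Then $\rho_k=-\px N_k$ and $f(\rho_k)=\pt N_k$ converge weakly-$*$ to $\rho$ and $f(\rho)$. By \textbf{(F)},
\[
\frac\beta2\iint|\rho_k-\rho|^2\le\iint\Big(f(\rho)+f'(\rho)(\rho_k-\rho)-f(\rho_k)\Big)\longrightarrow0.
\]

(iii) Let $N$ be the count of $\rho$. Outside an $\mathcal H^1$-null set, every point is a point of approximate continuity or an approximate jump point of $\rho$ \cite[Theorem 3.78]{AFP}. The exceptional set projects onto a null set of times. At a point of the first kind, $N$ is differentiable and $q=f(\rho)$. At a jump point, the blow-up of $N$ is the minimum of two affine functions if $\rho_-<\rho_+$, and their maximum if $\rho_->\rho_+$. In the first case $D^-N$ is empty. In the second case
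\[
D^-N=\{(\chi(r),-r):\ \rho_+\le r\le\rho_-\},
\]
where $\chi$ is the chord of $f$ over $[\rho_+,\rho_-]$. By Lemma~\ref{le:visc}, it remains to show that $\chi\ge g$ on this interval if and only if \eqref{eq:nest} holds.

If \eqref{eq:nest} holds, then $\chi\ge\fhi_u\ge g$. Conversely, let $\chi\ge g$. Since $\chi<f$ inside the interval, we have $\rho_-\le\hat\rho_0$, so that $g=\min_u\fhi_u$ on the interval. The function $\fhi_u(r)-\chi(r)$ is convex in $u$ and affine in $r$. By the minimax theorem, there is a single $u$ with $\fhi_u\le\chi$ on $[\rho_+,\rho_-]$. At the two endpoints this is \eqref{eq:nest}.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:rate}}
(i) We argue as for Theorem~\ref{thm:main}(i). Now Lemma~\ref{le:reg} allows us to keep the given $\eta$ and to take $N\le N^*\le N+\min\{1,h^2\}$. The error coming from Lemma~\ref{le:stab} is then at most $Ch$.

(ii) At a point of differentiability with $t>0$,
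\[
\lim_{s\to0^+}\frac{S^f_sN(t-s)(x)-N(t,x)}{s}=\min_{a\in[-W,V]}\big(L_f(a)+a\rho\big)-q=f(\rho)-q.
\]
So there are a time $t$, constants $c_0>0$ and $s_0\in\,]0,t[$, and a set $X\subset\T$ of measure $m>0$, such that
\[
S^f_sN(t-s)(x)-N(t,x)\ge c_0s\qquad\text{for }x\in X,\ 0<s\le s_0.
\]
Consider a solution with $n$ AVs and count $N'$. There is $x\in X$ at distance at least $m/(3n)$ from all the AVs at time $t$. Let $s=\min\{s_0,\,m/(4n(V+W))\}$. No AV enters the triangle of dependence of $(t,x)$ of height $s$. So $N'(t,x)=S^f_sN'(t-s)(x)$ by \ref{S3}. Since $S^f_s$ is a contraction for the uniform norm, $2\norm{N'-N}\ge c_0s$.
\end{proofof}

Theorem~\ref{thm:main} gives at once the limit of optimal control problems. In the limit problems the AVs no longer appear.

\begin{corollary}\label{cor:opt}
Consider any sequence of fleets $y^0_k$ whose mesh tends to $0$.
\begin{enumerate}[label=\textup{(\roman*)}]
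\item If $\mathcal J:\Rel\to\R$ is continuous for the uniform norm, then $\inf_{\Sol(y^0_k)}\mathcal J\to\min_\Rel\mathcal J$.
\item If $\Phi$ is continuous on $[0,T]\times\T\times[0,R]$, then the infimum of $\iint\Phi(t,x,\rho)$ over the solutions with fleet $y^0_k$ converges to its infimum over $\Wk$.
\end{enumerate}
In both cases, the limit is a lower bound for the cost of every fleet.
\end{corollary}

Case (i) covers costs that are linear in the density and the flux, such as throughput. Case (ii) covers fuel consumption as a function of the local density.

\begin{remark}{\rm
By Lemma~\ref{le:visc}, a fleet can imitate any distributed control that replaces $f$ by a continuous flux $b(t,x,\rho)$ with $g\le b\le f$. It cannot imitate a uniform speed reduction $b=\lambda f$, $\lambda<1$, in light traffic, because $g'(0)=f'(0)$. This sets the exact scope of the approach proposed in \cite{Block}.
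}\end{remark}

\section{The controllability problem}\label{se:contr}

\subsection{Reachable densities}

Let $\rho_T\in L^\infty(\T;[0,R])$ have mass $M$. Among the profiles with derivative $-\rho_T$, let $N_T$ be the largest one that satisfies $N_T\le S^f_TN_0$. Define the backward solution
\[
\psi(t,x)=\max_{a\in[-W,V]}\big\{N_T(x+(T-t)a)-(T-t)L_f(a)\big\}.
\]
Thus $\psi(t)$ is the smallest profile $w$ such that $S^f_{T-t}w\ge N_T$. In particular,
\begin{equation}\label{eq:psi}
\psi(0)\le N_0,\qquad\psi(T)=N_T,\qquad\psi(t)\le S^f_{t-s}\psi(s)\quad\text{for }s<t.
\end{equation}
Backward solutions play the same role in the inverse problem for the uncontrolled equation \cite{CP,EZ}.

\begin{theorem}\label{thm:reach}
The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\rho_T$ is a weak-$*$ limit of final densities $\rho_k(T)$ of solutions to \eqref{eq:model}, with arbitrary fleets.
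\item For every sequence of fleets whose mesh tends to $0$, there are solutions with $\rho_k(T)\to\rho_T$ in $L^1(\T)$.
\item For every $x$ there is a Lipschitz curve $\gamma$, with $\gamma(T)=x$, such that
\[
N_0(\gamma(0))+\int_0^TL_g(\dot\gamma)\le N_T(x),\qquad
\psi(t,\gamma(t))+\int_t^TL_g(\dot\gamma)\le N_T(x)\quad\text{for all }t\in[0,T].
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (b) implies (a). Assume (a). By Lemma~\ref{le:nec} and compactness, there is $N\in\Rel$ with $N(T)=N_T-c$ for some constant $c$, and $c\ge0$ by the choice of $N_T$. By \eqref{eq:sand}, $N+c\ge\psi$. So the curves given by \eqref{eq:back} satisfy (c).

Assume (c). We first construct $N\in\Rel$ with $N(T)=N_T$. Let $t_k=kT/K$ and define the profiles
\[
w_0=N_0,\qquad w_{k+1}=\max\big\{S^g_{T/K}w_k,\ \psi(t_{k+1})\big\},\qquad k=0,\dots,K-1.
\]
By \eqref{eq:psi}, we have $w_k\ge\psi(t_k)$ and $S^g_{T/K}w_k\le w_{k+1}\le S^f_{T/K}w_k$. If $x$ and $\gamma$ are as in (c), then induction and Jensen's inequality give
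\[
w_k(\gamma(t_k))+\int_{t_k}^TL_g(\dot\gamma)\le N_T(x).
\]
So $w_K=N_T$. As $K\to\infty$, a subsequence of the linear interpolations in time converges to the required $N$.

To obtain strong convergence, fix $s\in\,]0,T[$ and let $N^s(t)=\min\{S^f_tN_0,\,N(t+s)\}$, where $N$ is extended beyond $T$. Then $N^s\in\Rel$, and
\[
N^s(T)=S^f_sN^s(T-s)=\min\{S^f_TN_0,\ S^f_sN_T\}.
\]
We track $N^s$ up to time $T-s$ by Theorem~\ref{thm:main}, and then we switch the AVs off. As the mesh tends to $0$, the final counts converge uniformly to $N^s(T)$. They are uniformly semiconcave by \ref{S2}, so their derivatives converge in $L^1$. Finally, $S^f_sN_T\to N_T$ in $W^{1,1}_{loc}$ as $s\to0$, because entropy solutions are continuous in $L^1$. The minimum is continuous in $W^{1,1}_{loc}$, so $N^s(T)\to N_T$ in the same sense. A diagonal argument gives (b).
\end{proof}

With boundary controls, the attainable densities satisfy one-sided Lipschitz bounds \cite{AM}. Fleets are not subject to any such restriction.

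\begin{corollary}
Let $u\in[0,V[$ be such that $\check\rho_u<\bar\rho<\hat\rho_u$, and let $T\ge2M/(f(\bar\rho)-\fhi_u(\bar\rho))$. Then every measurable $\rho_T$ with mass $M$ and values in $[\check\rho_u,\hat\rho_u]$ satisfies the conditions of Theorem~\ref{thm:reach}.
\end{corollary}

\begin{proof}
We check (c) with $\gamma(t)=x-u(T-t)$, for which $L_g(\dot\gamma)=F_\alpha(u)$. Given $a$, let $r=\check\rho_u$ if $a\ge u$, and $r=\hat\rho_u$ otherwise. With $s=T-t$,
\[
N_T(x+s(a-u))-sL_f(a)\le N_T(x)-rs(a-u)-s(f(r)-ar)=N_T(x)-sF_\alpha(u).
\]
This is the second inequality in (c).

For every profile $w$, the function $w(x)+\bar\rho x$ has oscillation at most $M$. Let $m=\min_x(N_0(x)+\bar\rho x)$. Then $S^f_TN_0(x)+\bar\rho x\ge m+Tf(\bar\rho)$. Since $N_T$ touches $S^f_TN_0$ at some point, for all $x$ we get
\[
N_T(x)+\bar\rho x\ge m-M+Tf(\bar\rho)\ge m+M+T\fhi_u(\bar\rho)\ge N_0(x-uT)+TF_\alpha(u)+\bar\rho x.
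\]
This is the first inequality in (c).
\end{proof}

\subsection{Uniform flow by a single vehicle}

When the target is the constant density, one AV is enough and the controllability is exact.

\begin{theorem}\label{thm:one}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\bar\rho\le\hat\rho_0$, and let $u\in[0,V[$ satisfy $\hat\rho_u=\bar\rho$. Consider one AV, with any initial position, whose itinerary has direction $d(u)$ for $0\le\sigma\le T$. Then, for every $\rho_0$ with mean $\bar\rho$,
\[
\rho(t)\equiv\bar\rho\qquad\text{for all }t\in[T_0,T],\qquad\text{where }T_0=\frac{M}{f(\bar\rho)}+\frac{2\Lambda}{u-f'(\bar\rho)}.
\]
\item Let $\bar\rho>\hat\rho_0$, and let $\rho_0$ be non-constant. Then, for every $T$, the constant $\bar\rho$ is not the final density of any solution to \eqref{eq:model}, with any number of AVs. It is not even a weak-$*$ limit of such final densities.
\end{enumerate}
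\end{theorem}

\begin{proof}
(i) Let $m=\min_x(N_0(x)+\bar\rho x)$, and consider the $\Pi$-periodic affine function
\[
p(x,z)=\frac{z+\bar\rho x-m}{f(\bar\rho)}.
\]
It is nonnegative on $E_0$, and it vanishes at some $P_0\in E_0$. Its increment along a free link is at least the weight of the link, by the definition of $\tau_f$. Its increment along a slow link equals the weight, because $\fhi_u(\bar\rho)=f(\bar\rho)$. Hence $\theta\le p$. Equality between increment and weight also holds for free links with direction $D=(a,L_f(a))$, where $a=f'(\bar\rho)<u$.

The itinerary starts at a level $p=p_1\le M/f(\bar\rho)$. Parametrize the itinerary and a line with direction $D$ by the value of $p$. Their positions then drift apart at the rate $u-a$. So they meet, modulo $\Pi$, in every interval of levels of length $T_1=\Lambda/(u-a)$ contained in $[p_1,T]$.

Let $p(P)=t\in[T_0,T]$. The line through $P$ meets the itinerary at a level in $[t-T_1,t]$. The line through $P_0$ meets it at a level in $[p_1,p_1+T_1]$, and $p_1+T_1\le t-T_1$. After translating $P_0$ by a period, we obtain a chain from $P_0$ to $P$ made of a free, a slow and a free link. Its weight is $t$. Therefore $E_t=\{p\ge t\}$, that is, $N^\Gamma(t,x)=m-\bar\rho x+tf(\bar\rho)$. We conclude by Proposition~\ref{prop:itin}.

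(ii) Otherwise, by Lemma~\ref{le:nec} and compactness, there is $N\in\Rel$ with $N(T)$ affine. Its extension is affine for $t>T$, with density $\bar\rho\in\,]\hat\rho_0,R[$. By Lemma~\ref{le:rigid}, $N_0$ is affine too, which is a contradiction.
\end{proof}

\begin{appendices}

\section{Technical lemmas}\label{app}

The first lemma shows that the feedback is robust with respect to the initial datum, uniformly in the number of AVs.

\begin{lemma}\label{le:stab}
Let $N$ and $\tilde N$ be defined by \eqref{eq:NG}, with the same edges and with initial profiles such that $\sup|N_0-\tilde N_0|\le\eps\le1$. Then $\|N-\tilde N\|_\infty\le C\sqrt\eps$, where $C$ depends only on $f,\alpha,T$.
\end{lemma}

\begin{proof}
We may assume $\eps>0$. We first claim that
\begin{equation}\label{eq:bd}
\tau_g(Z+(0,\eps))\le\tau_f(Z)+C(1+|Z|)\sqrt\eps\qquad\text{for }Z\in\partial\cone.
\end{equation}
If $Z=(\xi,0)$, then $\tau_f(Z)=\xi/V$. We take $r=R\sqrt\eps/2$ in the definition of $\tau_g$, and we use that $r/g(r)\le1/V+Cr$ for $r\le R/2$. If $Z=(-\xi,R\xi)$, then $\tau_f(Z)=\xi/W$, and we take $r=R-R\sqrt\eps/2$ in the same way.

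Let $t\le T$ and $P=(x,N(t,x))$. Take a chain of weight $t$ from some $P_0\in E_0$ to $P$. Its length is at most $CT$. Prolong it by a free link to $P'=P+(0,\eps)$. The point $P_0'=P_0+(0,\eps)$ lies in the epigraph of $\tilde N_0$. Since $P_0\notin P_0'+\cone$ and $P'\in P_0'+\cone$, the chain contains a point $Q$ with $Z=Q-P_0'\in\partial\cone$. The part of the chain before $Q$ weighs at most $\tau_g(Z+(0,\eps))$. We replace this part by the free link $[P_0',Q]$. By \eqref{eq:bd}, $\tilde\theta(P')\ge t-C\sqrt\eps$. Hence
\[
\tilde N(t,x)\le N(t,x)+\eps+C\sqrt\eps\,\max f.
\]
The opposite inequality follows by symmetry.
\end{proof}

\begin{lemma}\label{le:reg}
Let $N\in\Rel$, $\eps>0$ and $0<\eta<\min\{\bar\rho,R-\bar\rho\}$. There is a relaxed flow $N^*$ on $[0,\infty[$, semiconcave in $(t,x)$ and with density in $[\eta,R-\eta]$, such that
\[
N\le N^*\le N+\eta\Lambda+\eps.
\]
If the density of $N$ already takes values in $[\eta,R-\eta]$, for some $\eta>0$, the same holds without the term $\eta\Lambda$.
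\end{lemma}

\begin{proof}
Extend $N$ beyond $T$, and let
\[
N_1(t,x)=\inf_{\xi\in\R}\Big\{N(t,x-\xi)+\max\{-\eta\xi,\,-(R-\eta)\xi\}\Big\}.
\]
Since $\eta\Lambda<M<(R-\eta)\Lambda$, the infimum may be restricted to $|\xi|\le\Lambda$. As $-R\le\px N\le0$, this gives $N-\eta\Lambda\le N_1\le N$. The function $N_1$ is an infimum of relaxed flows, hence a relaxed flow, and its density lies in $[\eta,R-\eta]$. If the density of $N$ already lies there, we take $N_1=N$ instead.

Let $K$ be a Lipschitz constant for $N_1$. For $\lambda>0$ set
\[
N_2(t,x)=\min_{|(s,\xi)|\le3K\lambda}\Big\{N_1(t+3K\lambda+s,\,x+\xi)+\frac{s^2+\xi^2}{2\lambda}\Big\}.
\]
This is again a relaxed flow, with the same bounds on the density, and $|N_2-N_1|\le C\lambda$. The minimizers satisfy $|(s,\xi)|\le2K\lambda$. So $N_2$ is touched from above at every point, on a ball of radius $K\lambda$, by a paraboloid with Hessian $\lambda^{-1}I$. Hence $N_2$ is semiconcave. It remains to take $\lambda$ small and to add a constant to $N_2$.
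\end{proof}

\begin{lemma}\label{le:poly}
In the setting of Proposition~\ref{prop:est}, let $P\in E_0$ and $\delta,\omega>0$. There is a steep polygon $\gamma:[0,\ell]\to E_0$, possibly reduced to a point, that ends at $P$ and satisfies \eqref{eq:cal}. Its label increases by at most $\delta$, and either it increases by exactly $\delta$ or $\gamma(0)\notin\Omega$.
\end{lemma}

\begin{proof}
The set $\Omega$ is open and lies in the interior of $E_0$, because $\theta_0$ is upper semicontinuous and $\Theta=0$ on $\partial E_0$. By Lemma~\ref{le:rigid}, $\rho\le\hat\rho_0$ at a.e. point of $\Omega$. Indeed, the identity $N^*(t,x)=S^f_tN_0(x)$ implies $\theta_0\ge\Theta$ at the point $(x,N^*(t,x))$.

The function $\Theta$ is locally semiconvex in $\Omega$. To see this, note that $N^*$ is touched from above at each point by a paraboloid with a fixed Hessian, whose time derivative at that point is bounded away from zero. By the implicit function theorem, $\Theta$ is touched from below by functions that are uniformly bounded in $C^2$.

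Let $Q\in\Omega$, and let $\partial\Theta(Q)$ be the subdifferential, which is the convex hull of the limits of gradients \cite[Theorem 3.3.6]{CS}. The backward slope
\[
m(u)=\lim_{\sigma\to0^+}\frac{\Theta(Q)-\Theta(Q-\sigma d(u))}{\sigma}=\min_{p\in\partial\Theta(Q)}p\cdot d(u)
\]
is continuous in $u$, and $m(u_*)\ge1$ by \eqref{eq:Theta}. The set $\partial\Theta(Q)$ contains a vector $(\rho,1)/q$ with $\eta\le\rho\le\hat\rho_0$ and $g(\rho)\le q\le f(\rho)$. By \eqref{eq:g}, there is $u\in[0,V]$ with $\fhi_u(\rho)\le q$. Then $m(u)\le1$, and $u\le q/\rho\le v(\rho)\le u_*$. By the intermediate value theorem, $m(u)=1$ for some $u\in[0,u_*]$.

Fix $\eps>0$. The derivative of the semiconvex function $\sigma\mapsto\Theta(Q-\sigma d(u))$ tends to $-1$ as $\sigma\to0^+$. So every $Q\in\Omega$ is the end of a segment with velocity $d(u)$, $u\in[0,u_*]$, along which the derivative of $\Theta$ lies a.e. in $[1-\eps,1+\eps]$. Call such a segment \emph{good}.

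Consider the Lipschitz curves in $E_0$ that end at $P$, whose label increases by at most $\delta$, and whose parameter interval is covered, up to a null set, by countably many disjoint intervals that are mapped onto good segments. Their parameter length is at most $\delta/F_\alpha(u_*)$. Ordered by backward extension, they have a maximal element by Zorn's lemma. By the previous paragraph, this curve either gains exactly $\delta$ in label or starts outside $\Omega$.

We keep finitely many of its good segments, so that the rest of the parameter interval has measure at most $\eps$, and we replace each remaining arc by its chord. The chords lie in the convex cone spanned by $d(0)$ and $d(u_*)$. So they can be parametrized with velocities $d(u)$, $u\in[0,u_*]$, and their total parameter length is at most $C\eps$. We obtain a steep polygon with the same endpoints, for which
\[
\int_0^\ell\big|(\Theta\circ\gamma)'-1\big|\le\Big(\frac{\delta}{F_\alpha(u_*)}+C_\eta\Big)\eps.
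\]
For small $\eps$ this is at most $\omega$.
\end{proof}

\end{appendices}

\end{document}
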